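\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assn}[thm]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\newcommand{\omu}{\overline\mu}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\sA}{\mathsf A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\capa}{\operatorname{cap}}

\title{Crystallization and sharp convergence rates for the positions of repelling particles in a convex confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

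\begin{document}
\maketitle

\begin{abstract}
We consider $n$ repelling particles on the real line which minimize their energy in an arbitrary convex confining potential. Such systems describe weighted Fekete points, sampling points for analytic functions and pile-ups of dislocation walls. Known comparisons with the continuum model rely on energy estimates and control the particles on average. We control each particle, with constants that do not depend on the confinement. First, for a class of interactions that includes the logarithmic and all singular Riesz potentials, the ratio of two consecutive gaps is $1+O(1/\log m)$, where $m$ is the number of particles up to the nearest end. Thus the minimizer crystallizes around every particle away from the ends. Second, for logarithmic interactions with exponential tails, the counting function of the particles differs from the continuum distribution function by $O(\ell+\log\log n)$, where $\ell\lesssim n/(\log n)^2$ is the length over which the particles spread out. Both bounds are sharp. In particular, the worst-case normalized discrepancy of weighted Fekete points over all convex external fields has exact order $(\log\log n)/n$.
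\end{abstract}

\tableofcontents

\section{Introduction}

We study the minimizers $\ba=(a_1,\dots,a_n)$, $a_1<\dots<a_n$, of the particle interaction energy
\begin{equation}\label{ID}
 I^D(\ba):=\sum_{i<j}K(a_i-a_j)+\sum_{i=1}^nV(a_i),
\end{equation}
and compare them with the minimizer, at fixed mass, of the continuum energy
\begin{equation}\label{IC}
 I^C(\mu):=\frac12\iint K(x-y)\,d\mu(y)\,d\mu(x)+\int V\,d\mu .
\end{equation}
The confining potential $V$ may depend on $n$ in any way. In particular, the length $\ell:=a_n-a_1$ may grow with $n$.

\begin{assn}\label{a:V}
The potential $V:\R\to\R\cup\{\infty\}$ is convex and lower semicontinuous. It is finite on some open interval and tends to $\infty$ at $\pm\infty$.
\end{assn}

Kinks and impenetrable barriers are allowed. For the interaction potential $K$ we write $f:=-K'$ for the force and set $\phi(r):=rf(r)$.

\begin{assn}\label{a:K}
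The potential $K$ is even. On $(0,\infty)$ it is of class $C^2$ with $K''>0$, and $f(r)\to0$ as $r\to\infty$. There is a $\Lambda\ge1$ such that
\[
 r^2K''(r)\le\Lambda\,t^2K''(t)\qquad\text{for all }0<t\le r .
\]
\end{assn}

This covers $-\log|x|$, the Riesz potentials $|x|^{-s}$ for all $s>0$, and
\begin{equation}\label{examples}
 K(x)=-\log|\tanh x|,\qquad K(x)=x\coth x-\log|2\sinh x| .
\end{equation}
For the comparison with \eqref{IC} we also require a logarithmic singularity and exponential tails, as in \eqref{examples}. The potential $-\log|x|$ will be treated by scaling.

\begin{assn}\label{a:log}
The function $\phi$ extends to $C^\infty([0,\infty))$ with $\phi(0)=1$, and $\phi$ and its derivatives decay exponentially.
\end{assn}

These energies have three main applications. For $K=-\log|x|$ the minimizers of \eqref{ID} are the weighted Fekete points \cite{ST}. For the first potential in \eqref{examples} they are the sampling points of Tanaka and Sugihara \cite{TS} for approximation in weighted Hardy spaces. For the second they are the positions of dislocation walls in a pile-up, which has five different continuum limits depending on the scaling of $\ell$ \cite{GPPS}. In each case one wants to know where the particles are. This involves two questions.

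The first is how closely the particles follow the continuum minimizer. Kimura and van Meurs \cite{KvM} estimate the distance in a negative Sobolev norm when $V/n$ is a fixed $C^2$ function, and they note that the applications require control of the dependence on $V$. Van Meurs and Tanaka \cite{vMT} treat $K=-\log|\tanh x|$ and $V=\beta_nQ$ with a fixed convex $Q\in C^4$, so that the particles spread out. For common choices of $Q$ they bound the difference of the minimal energies by $Cn\log n$. Such bounds cannot locate the particles accurately: a smooth change of size $B$ in the distribution function over a length $\ell\ge1$ costs an energy of order $B^2/\ell$, which stays below $n$ until $B$ is of order $\sqrt{n\ell}$. For Fekete points, potential theory gives the much better discrepancy bound $C(\log n)^2$ under regularity assumptions; see \cite{AB} and, for exponential weights, \cite{Da}. We show that the true worst-case order is $\ell+\log\log n$.

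The second question is whether the particles are locally equally spaced. For the logarithmic potential, Sandier and Serfaty \cite{SS} and Lebl\'e \cite{Le} proved this after averaging over the centre of the blow-up, for fixed $V/n$ with a regular equilibrium measure. See \cite{HSST} for an averaged estimate for hypersingular Riesz potentials on curves. Averaged statements leave room for sparse defects. We show that there are none, for every $K$ in Assumption \ref{a:K} and in every scaling regime.

Section \ref{s:main} contains the main theorems and their corollaries. We prove crystallization in Section \ref{s:A}, the discrepancy bound in Section \ref{s:B}, and sharpness in Section \ref{s:C}.

\section{Main results}\label{s:main}

\subsection{Preliminaries}

Assumptions \ref{a:V} and \ref{a:K} are in force unless stated otherwise. For $1\le i\le n-1$ we set
\[
 I_i:=[a_i,a_{i+1}],\qquad d_i:=a_{i+1}-a_i,\qquad m_i:=\min\{i,n-i\},
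\]
and call both $I_i$ and $d_i$ a gap. The interaction force on the $i$-th particle is
\[
 F_i:=\sum_{j\ne i}f(a_i-a_j).
\]
The energy $I^D$ is convex on ordered configurations. Hence $\ba$ is a minimizer if and only if $F_i\in\partial V(a_i)$ for all $i$. In that case
\begin{equation}\label{balanced}
 F_1\le F_2\le\dots\le F_n .
\end{equation}
We call any configuration that satisfies \eqref{balanced} \emph{balanced}.

Under Assumption \ref{a:log} we normalize $K$ by $K(\infty)=0$. For such $K$, and for $K=-\log|x|$, let $\omu$ be the minimizer of $I^C$ among nonnegative measures of a given mass in $[n-1,n]$. We use Frostman's theorem in the following form (see \cite[Theorem I.1.3]{ST}, whose proof applies to these potentials). The measure $\omu$ is unique, has compact support and has no atoms, and for some constant $c_0$ the function $U:=K*\omu+V$ satisfies $U\le c_0$ on $\supp\omu$ and $U\ge c_0$ a.e.\ on $\R$.

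On each component of $\R\setminus\supp\omu$ the function $U$ is strictly convex where it is finite. By monotone convergence its limit at an endpoint in $\supp\omu$ is at most $c_0$. Consequently
\begin{equation}\label{EL}
 \supp\omu=[y_1,y_2],\qquad U=c_0\text{ a.e.\ on }[y_1,y_2],\qquad U\ge c_0\text{ is nonincreasing on }(-\infty,y_1).
\end{equation}
We measure the distance between $\ba$ and $\omu$ by the discrepancy
\[
 \Delta:=\sup_{x\in\R}|N(x)-M(x)|,\qquad N(x):=\#\{i:a_i\le x\},\quad M(x):=\omu((-\infty,x]).
\]
Thus $a_i$ lies between the quantiles of $\omu$ of masses $i-\Delta$ and $i+\Delta$.

\subsection{Main Theorems}

\begin{thm}[Crystallization]\label{t:A}
There is a constant $C$, depending only on $\Lambda$, such that every balanced configuration, and in particular every minimizer of $I^D$, satisfies
\[
 \Big|\log\frac{d_{i+1}}{d_i}\Big|\le\frac C{\log(2m_i)}\qquad\text{for all }1\le i\le n-2 .
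\]
\end{thm}

Hence, along any sequence of potentials, minimizers and indices with $m_i\to\infty$, we have $(a_{i+k}-a_i)/d_i\to k$ for every $k\in\mathbb Z$.

\begin{thm}[Discrepancy]\label{t:B}
Let $K$ also satisfy Assumption \ref{a:log}, and let $C_0>0$. There is a constant $C$, depending only on $K$ and $C_0$, such that for all $n\ge3$, all $V$ and all minimizers of $I^D$ with $\ell\le C_0n/(\log n)^2$,
\[
 \Delta\le C(\ell+\log\log n).
\]
\end{thm}

\begin{thm}[Sharpness]\label{t:C}
Let $K$ also satisfy Assumption \ref{a:log}. There is a $c>0$ such that the following holds for all large $n$.
\begin{itemize}
\item[(i)] If $n$ is even and $V=\beta|x|$ with $\beta$ large enough, then there are a minimizer and an index $i$ with $m_i\ge n/4$ such that $|\log(d_{i+1}/d_i)|\ge c/\log n$.
\item[(ii)] For every $0<\alpha\le n/(\log n)^2$ there are a potential $V$ and a minimizer with $\ell\le\alpha$ and $\Delta\ge c(\alpha+\log\log n)$.
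\end{itemize}
\end{thm}

We comment on the proofs, which do not compare energies. The starting point is to subtract the force balances of neighbouring particles. Georgakopoulos and Kolountzakis \cite{GK} did this for infinite equilibria without confinement, and they observed that blocks of consecutive particles satisfy \eqref{balanced}. In the same setting Ferudun \cite{Fe} wrote the gaps as a harmonic function for symmetric conductances. We use the nearest-neighbour forces $f(d_i)$ as unknowns. They are superharmonic on a finite network whose conductances are bounded by cross-ratios of the particle positions, whatever $K$ is. Theorem \ref{t:A} then follows from a capacity estimate and a doubling property of the configuration.

For Theorem \ref{t:B} we spread a unit mass over each gap, as in \cite{KvM}. This density solves the continuum force balance up to a residual force. The main step is Proposition \ref{p:form}, which bounds the residual as a quadratic form, in the spirit of \cite{MV}. An exponential test function, as in Moser's method \cite{Mo}, then bounds the \emph{exponential} of the discrepancy by a power of $\ell+\log n$, after a barrier of size $1+\ell$ has been subtracted.

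\subsection{Corollaries}\label{s:cor}

We start with the setting of \cite{vMT}. Let $Q:\R\to\R$ be convex with $\min Q=Q(0)=0$ and $Q(\pm\infty)=\infty$, and let $\beta>0$. Let $\alpha$ be the smallest number for which both $\beta\int_0^\alpha Q$ and $\beta\int_{-\alpha}^0Q$ are at least $n$. This is the length scale used in \cite{vMT}.

\begin{cor}[Particles that spread out]\label{c:spread}
Let $K=-\log|\tanh x|$, $n\ge3$ and $\alpha\le n/(\log n)^2$. Let $\ba$ minimize $\frac n{n-1}\sum_{i\ne j}K(a_i-a_j)+2\beta\sum_iQ(a_i)$, and let $\mu$ minimize $\iint K\,d\mu\,d\mu+2\beta\int Q\,d\mu$ at mass $n$. Then, with an absolute constant $C$,
\[
 \sup_x\big|N(x)-\mu((-\infty,x])\big|\le C(\alpha+\log\log n).
\]
\end{cor}

\begin{proof}
Take $V=\frac{n-1}n\beta Q$ and $\omu=\frac{n-1}n\mu$. By reflection we may assume $\beta\int_0^\alpha Q=n$. Moving $a_i$ to a point of $[0,\alpha]$ does not lower the energy. Averaging over this point gives $\beta Q(a_i)\le(\|K\|_1+1)n/\alpha$. By convexity $\beta Q(x)\ge2n|x|/\alpha^2$ for $|x|\ge\alpha$. Hence $\ell\le C\alpha$, and Theorem \ref{t:B} applies.
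\end{proof}

\begin{cor}[Weighted Fekete points]\label{c:fekete}
For $K=-\log|x|$ there are absolute constants $c,C>0$ such that for all large $n$
\[
 c\log\log n\le\sup\Delta\le C\log\log n,
\]
where the supremum is over all $V$ as in Assumption \ref{a:V} and all minimizers.
\end{cor}

\begin{proof}
Rescale so that $\ba$ and $\supp\omu$ lie in a closed interval of length $1$, and set $V=\infty$ outside it. Replace $K$ by a potential whose $\phi$ is smooth, positive and nonincreasing, with $\phi=1$ on $[0,1]$ and $\phi(r)=e^{-r}$ for $r\ge2$. This changes both energies by constants, and Theorem \ref{t:B} applies. The lower bound is proved in Section \ref{s:loglog}.
\end{proof}

The continuum model also predicts each individual gap in the bulk. We prove this at the end of Section \ref{s:B}.

\begin{cor}[Individual gaps]\label{c:gaps}
In the setting of Theorem \ref{t:B}, fix $\e>0$ and let $k:=\lceil(\ell+\log\log n)\log n\rceil$. Then, as $n\to\infty$, uniformly in $V$ and in $m_i\ge\e n$,
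\[
 d_i=(1+o(1))\,\frac{M^{-1}(i+k)-M^{-1}(i)}k .
\]
\end{cor}

Finally, in the mean-field scaling, crystallization needs neither convexity nor minimality.

\begin{cor}[Nonconvex confinement]\label{c:nonconvex}
Let $Q\in C^2(\R)$ be arbitrary. Consider critical points of \eqref{ID} with $V=nQ$ such that $\frac1n\sum_i\delta_{a_i}$ converges weakly to a measure whose density is bounded below by a positive constant near $x_0$. Then there are a neighbourhood $J$ of $x_0$ and a constant $C$ such that $|\log(d_{i+1}/d_i)|\le C/\log n$ for all large $n$ and all $a_i\in J$.
\end{cor}

\begin{proof}
Let $J_\e:=[x_0-\e,x_0+\e]$. For small $\e$ and large $n$, the set $J_{2\e}\setminus J_\e$ contains at least $c\e n$ particles. Since $K''(r)\ge c/r^2$ for $r\le1$, the second derivative of $nQ+\sum_{a_j\notin J_\e}K(\cdot-a_j)$ on $J_\e$ is at least $n(c/\e-C)\ge0$. So the particles in $J_\e$ form a balanced configuration. Each particle in $J_{\e/2}$ has at least $c\e n$ of them on either side. Apply Theorem \ref{t:A}.
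\end{proof}

\subsection{Discussion}

\textbf{Application to approximation theory.} The sampling points of \cite{TS} correspond to $\beta=1$ in Corollary \ref{c:spread}, for which $\alpha=O(\sqrt n)$. For the weight $e^{-|x|^p}$ with $p\ge1$, every sampling point is within $O(n^{1/(p+1)})$ quantiles of its continuum position. For double exponential weights it is within $O(\log n)$ quantiles. No bound on $Q''$ is needed, so the pathological example in \cite{vMT} is covered too.

\smallskip
\textbf{Application to plasticity.} In \cite{vMT}, an explicit bound on the distance between the discrete and continuum minimizers is identified as what is needed to choose among the continuum models of \cite{GPPS}. For the model \eqref{IC}, Theorems \ref{t:B} and \ref{t:C} show that the best such bound in the Kolmogorov distance has order $(\ell+\log\log n)/n$. Theorem \ref{t:A} shows that the walls are locally equally spaced in all five regimes.

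\smallskip
We mention three limitations. Theorem \ref{t:B} does not cover $n/(\log n)^2\ll\ell\ll n$. The examples in Theorem \ref{t:C}(ii) depend on $n$ and have barriers, and a fixed smooth $Q$ may have a smaller discrepancy. For Riesz potentials we expect a power of $m_i$ in Theorem \ref{t:A}, but we have not determined it.

\section{Proof of Theorem \ref{t:A}}\label{s:A}

\subsection{Preliminaries}

In this section $\ba$ is balanced, and the constants $c,C,\theta>0$ depend only on $\Lambda$. We write $A\asymp B$ if $cA\le B\le CA$. From $f(r)=\int_r^\infty K''$ we obtain $\phi(r)\le\Lambda\phi(t)$ for $t\le r$, and $f(r)\le\Lambda rK''(r)$. The latter gives
\begin{equation}\label{logs}
 |\log(r/t)|\le\Lambda\,|\log(f(r)/f(t))|\qquad\text{for all }r,t>0 .
\end{equation}

A \emph{window} is an interval $W=[a_i,a_j]$ with $i<j$. It has length $|W|$ and contains $\#W:=j-i$ gaps. The particles in a window form a balanced configuration, because deleting an outside particle $a_l$ changes $F_i$ by $-f(a_i-a_l)$, which increases with $i$.

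The \emph{stress} across the $k$-th gap is
\[
 P_k:=\sum_{W\supset I_k}f(|W|)=-\sum_{i\le k}F_i,\qquad P_0=P_n=0 .
\]
By \eqref{balanced} it is concave in $k$. Hence $P_k\ge\frac{m_k}n\max P$.

\subsection{Lengths of windows}

\begin{lem}[Doubling]\label{l:win}
For all windows $W\subset W'$,
\[
 c\Big(\frac{\#W}{\#W'}\Big)^2\le\frac{|W|}{|W'|}\le C\Big(\frac{\#W}{\#W'}\Big)^\theta .
\]
\end{lem}

\begin{proof}
We may assume $W'=[a_1,a_n]$. We first bound the stress from above. Give the $k$-th gap the weight $\sqrt{n/m_k}$, and let $b(Z)\in[1,3n]$ be the total weight of a window $Z$. Set $h:=\ell/(6n)$, and call $Z$ short if $|Z|<hb(Z)$. If the short windows covered all gaps, then a minimal subcover would cover each gap at most twice, which would give $\ell<2h\cdot3n=\ell$. So some gap $I_k$ lies in no short window.

At most $\min\{u,m_k\}$ windows with $u$ gaps contain $I_k$, and each has weight at least $u\sqrt{n/(m_k+u)}$. Since $u\min\{u,m_k\}\le2u^2m_k/(m_k+u)$, at most $2R^2m_k/n$ windows containing $I_k$ have weight at most $R$. As $f$ decreases, summation by parts gives $P_k\le C\frac{m_k}n\sum_{u\le3n}uf(uh)$. Thus
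\begin{equation}\label{Pupper}
 \max P\le\frac Ch\sum_{u=1}^{3n}\phi(uh).
\end{equation}

For a lower bound, let $m:=\#W$ and $h':=4|W|/m$. For $u\le\lceil m/2\rceil$, the window $W$ contains at least $m/2$ windows with $u$ gaps, of total length at most $u|W|$. So at least $m/4$ of them have length at most $uh'$. Each contributes to $u$ of the $m$ stresses in $W$. Hence
\begin{equation}\label{Plower}
 \max P\ge\frac1{4h'}\sum_{u=1}^{\lceil m/2\rceil}\phi(uh').
\end{equation}
If $h'\le h$, then the sum in \eqref{Pupper} is at most $Cn/m$ times the sum in \eqref{Plower}. So in all cases $h'\ge chm/n$, which is the first inequality.

If $\#W'\ge3\#W$, then a component of $W'\setminus W$ has at least $\#W'/3$ gaps, and so $|W|\le(1-c)|W'|$. Iteration along nested windows gives the second inequality.
\end{proof}

For $i\ne j$ let $r_{ij}:=\dist(I_i,I_j)$ and $R_{ij}:=r_{ij}+d_i+d_j$. Let
\[
 S:=[a_1,a_n],\qquad\delta_i:=\min\{a_{i+1}-a_1,\,a_n-a_i\},\qquad\delta(x):=\delta_i\ \text{ on }I_i .
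\]
Lemma \ref{l:win} gives
\begin{equation}\label{geom}
 d_{i+1}\asymp d_i,\qquad cm_i^\theta\le\frac{\delta_i}{d_i}\le Cm_i^2,\qquad|W|\asymp\delta_i\ \text{ if }I_i\subset W\text{ and }\#W\asymp m_i .
\end{equation}
In particular $r_{ij}+d_i\asymp R_{ij}$, and $r_{ij}\asymp R_{ij}$ if $|i-j|\ge2$. Comparison with an integral gives
\begin{equation}\label{tail}
 \sum_{j:\,R_{ij}\ge R}d_jR_{ij}^{-2}\le C/R .
\end{equation}

\subsection{The network of gaps}

Set $p_i:=f(d_i)$ and $q_i:=F_{i+1}-F_i\ge0$. With $t_\tau:=(1-\tau)d_i+\tau d_j$, define
\[
 \gamma_{ij}:=\frac{\int_0^1K''(r_{ij}+t_\tau)\,d\tau}{\int_0^1K''(t_\tau)\,d\tau},\qquad
 \kappa_i:=\frac{f(a_{i+1}-a_1)+f(a_n-a_i)}{f(d_i)} .
\]
Note that $\gamma_{ij}=\gamma_{ji}>0$ and $\gamma_{i,i+1}=1$. For $\xi\in\R^{n-1}$ let
\[
 (\sA\xi)_i:=\sum_{j\ne i}\gamma_{ij}(\xi_i-\xi_j)+\kappa_i\xi_i,\qquad
 \cD(\xi):=\xi\cdot\sA\xi=\sum_{i<j}\gamma_{ij}(\xi_i-\xi_j)^2+\sum_i\kappa_i\xi_i^2 .
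\]

\begin{lem}\label{l:net}
We have $\sA p=q$, $\ \gamma_{ij}\le Cd_id_jR_{ij}^{-2}$ and $\kappa_i\le Cd_i/\delta_i$.
\end{lem}

\begin{proof}
Pair the force of $a_{j+1}$ on $a_{i+1}$ with the force of $a_j$ on $a_i$. This gives
\[
 q_i=\sum_{j\ne i}\big[f(r_{ij}+d_i)-f(r_{ij}+d_j)\big]+f(a_{i+1}-a_1)+f(a_n-a_i)=(\sA p)_i .
\]
The function $\psi(t):=\sup_{r\ge t}r^2K''(r)$ is nonincreasing and lies between $t^2K''(t)$ and $\Lambda t^2K''(t)$. Write $r=r_{ij}$. Since $t^2/(r+t)^2$ is nondecreasing, Chebyshev's integral inequality for the measure $t_\tau^{-2}d\tau$ yields
\[
 \gamma_{ij}\le\Lambda\frac{\int\psi(t_\tau)(r+t_\tau)^{-2}d\tau}{\int\psi(t_\tau)t_\tau^{-2}d\tau}
 \le\Lambda\frac{\int(r+t_\tau)^{-2}d\tau}{\int t_\tau^{-2}d\tau}=\frac{\Lambda d_id_j}{(r+d_i)(r+d_j)} .
\]
The bound on $\kappa_i$ follows from $\phi(r)\le\Lambda\phi(d_i)$ for $r\ge d_i$.
\end{proof}

By \eqref{tail}, $\kappa_i+\sum_j\gamma_{ij}\le C$. We write $\av\eta_I$ for the mean of a function $\eta$ over $I$. With a function $\eta\ge0$ we associate the vector $\eta_i:=\av{\eta^2}_{I_i}^{1/2}$. By Minkowski's inequality, $(\eta_i-\eta_j)^2$ is at most the mean of $(\eta(x)-\eta(y))^2$ over $I_i\times I_j$. Thus
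\begin{equation}\label{DH}
 \cD(\eta)\le C\iint_{\R^2}\frac{(\eta(x)-\eta(y))^2}{(x-y)^2}\,dy\,dx+C\int_S\frac{\eta^2}\delta .
\end{equation}

Let $\capa(i):=\min\{\cD(\xi):\xi_i=1\}$, and let $e=e^{(i)}$ be the minimizer. Then $(\sA e)_i=\capa(i)$ and $(\sA e)_j=0$ for $j\ne i$. The matrix $\sA$ is strictly diagonally dominant with negative off-diagonal entries, and $\sA p\ge0$. So the maximum principle gives
\begin{equation}\label{maxp}
 0\le e\le1,\qquad p\ge p_ie .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:A}]
We claim that
\begin{equation}\label{cap}
 \capa(i)\le C/\log(2m_i).
\end{equation}
Since $\capa(i)\le\kappa_i+\sum_j\gamma_{ij}\le C$, we may assume by \eqref{geom} that $T:=\log(\delta_i/(4d_i))\ge1$. Take
\[
 \eta(x):=\min\Big\{1,\ \frac1T\log_+\frac{\delta_i}{4|x-a_i|}\Big\},
\]
so that $\eta_i=1$. Its radial extension to the half-plane has Dirichlet integral $\pi/T$, so the double integral in \eqref{DH} is at most $C/T$. On the support of $\eta$ we have $\delta\ge\delta_i/2$, so the last term is at most $C/T^2$. Now \eqref{geom} gives \eqref{cap}.

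All terms of $(\sA e)_i$ are nonnegative and $\gamma_{i,i\pm1}=1$. Hence $1-e_{i\pm1}\le\capa(i)$, and \eqref{maxp} gives
\[
 p_{i\pm1}\ge(1-\capa(i))\,p_i .
\]
For large $m_i$, apply this at $i$ and $i+1$ and use \eqref{logs}. For bounded $m_i$, use \eqref{geom}.
\end{proof}

\section{Proof of Theorem \ref{t:B}}\label{s:B}

From now on Assumption \ref{a:log} holds. In Sections \ref{s:Bprel}--\ref{s:res} we consider a balanced configuration whose gaps are at most $D$, and constants may depend on $K$ and $D$. In Section \ref{s:comp} we apply the results to a block of the minimizer.

\subsection{Preliminaries}\label{s:Bprel}

Fix $L:=4\Lambda(1+D)$. For an interval $J$ define
\begin{align*}
 \cE(u,\zeta)&:=\frac12\iint_{\R^2}(u(x)-u(y))(\zeta(x)-\zeta(y))K''(x-y)\,dy\,dx,\qquad\cE(u):=\cE(u,u),\\
 [u]_J^2&:=\iint_{x,y\in J,\ |x-y|\le L}\frac{(u(x)-u(y))^2}{(x-y)^2}\,dy\,dx .
\end{align*}
Since $K''(r)\asymp r^{-2}$ on bounded sets, $[u]_\R^2\le C\cE(u)$. If $u'$ is a compactly supported measure of finite energy and $\zeta\in C_c^\infty(\R)$, then the formula $K(x)=\int_0^\infty(z-|x|)_+K''(z)\,dz$ gives
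\begin{equation}\label{parts}
 \cE(u)=\iint K(x-y)\,du(y)\,du(x),\qquad\cE(u,\zeta)=\int\zeta'\,(K*u').
\end{equation}

We use two Sobolev inequalities. For intervals $I,I'\subset J$ of length at most $1+D$,
\begin{equation}\label{sob1}
 |\av u_I-\av u_{I'}|^2\le C\Big(|J|+\log\frac{2|J|}{\min\{|I|,|I'|\}}\Big)[u]_J^2 .
\end{equation}
To see this, join $I$ to $I'$ by a chain of adjacent intervals with bounded overlap, whose lengths first double, then stay of order $\min\{1,|J|\}$, and then halve. The squared differences of consecutive means sum to at most $C[u]_J^2$, and the Cauchy--Schwarz inequality gives \eqref{sob1}. Second, for $|I|\le L$ the embedding $H^{1/2}\subset L^4$ and scaling give
\begin{equation}\label{sob2}
 \big\langle|u-\av u_I|^4\big\rangle_I^{1/4}\le C[u]_I .
\end{equation}

As the gaps are bounded, we have
\begin{equation}\label{gam}
 p_i\asymp\frac1{d_i},\qquad\kappa_i\le\frac{Cd_i}{\delta_i(1+\delta_i)},\qquad\gamma_{ij}\le C\frac{d_id_j}{R_{ij}^2}e^{-cR_{ij}},\qquad\gamma_{ij}\asymp\frac{d_id_j}{R_{ij}^2}\ \text{ if }R_{ij}\le2L .
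\end{equation}
From here on $\eta$ denotes a bounded, continuous, nonnegative function with $\cE(\eta)<\infty$. Since $z\mapsto\|\eta(\cdot+z)-\eta\|_2$ is subadditive, the quadratic form with kernel $z^{-2}e^{-c|z|}$ is at most $C[\eta]_\R^2$. So \eqref{DH} improves to
\begin{equation}\label{DE}
 \cD(\eta)\le C\cE(\eta)+C\int_S\frac{\eta^2}{\delta(1+\delta)} .
\end{equation}

We identify $\xi\in\R^{n-1}$ with the continuous function on $S$ that is affine on each gap and has $\xi(a_i)=\xi_i$, where $\xi_n:=\xi_{n-1}$. Then
\begin{multline}\label{interp}
 \iint_{x,y\in S,\ |x-y|\le L}\min\{\eta(x),\eta(y)\}^2\frac{(\xi(x)-\xi(y))^2}{(x-y)^2}\,dy\,dx\\
 \le C\sum_{i<j}\gamma_{ij}\min\{\eta_i,\eta_j\}^2(\xi_i-\xi_j)^2+C\sum_i\eta_i^2(\xi_{i+1}-\xi_i)^2 .
\end{multline}
Indeed, on $I_i\times I_j$ with $|i-j|\le1$ we use the Lipschitz constant of $\xi$. Otherwise we use $|\xi(x)-\xi(y)|\le|\xi_i-\xi_j|+|\xi_{i+1}-\xi_i|+|\xi_{j+1}-\xi_j|$, together with \eqref{gam} and $\sum_j\gamma_{ij}\le C$. In particular $[\xi]_S^2\le C\cD(\xi)$. If $W$ is the smallest window containing $I_i$ and $I_j$, then \eqref{sob1} and Lemma \ref{l:win} give
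\begin{equation}\label{resist}
 (\xi_i-\xi_j)^2\le C\big(R_{ij}+\log(2|i-j|)\big)[\xi]_W^2 .
\end{equation}

\subsection{Uniform bounds on the gaps}

Set $v_i:=\log d_i$ and $k_i:=\lfloor m_i/2\rfloor$.

\begin{lem}[Caccioppoli inequality]\label{l:cacc}
The sum $\sum_id_iq_i\eta_i^2$, and both sides of \eqref{interp} for $\xi=v$, are at most $C\cD(\eta)$. In particular, for intervals $J\subset S$,
\begin{equation}\label{local}
 [v]_J^2\le\frac C{1+R}\qquad\text{if }|J|\le C'R\text{ and }\dist(J,\partial S)\ge R,
\end{equation}
where $C$ depends on $C'$.
\end{lem}

\begin{proof}
Multiply $\sA p=q$ by $\eta_i^2/p_i$ and sum. With $z_{ij}:=\frac12\log(p_j/p_i)$ we obtain Picone's identity
\[
 \sum_i\frac{q_i}{p_i}\eta_i^2+\sum_{i<j}\gamma_{ij}\big(\eta_ie^{z_{ij}}-\eta_je^{-z_{ij}}\big)^2=\cD(\eta).
\]
For $z\ge0$ we have $2z\eta_i\le\eta_i(e^z-e^{-z})\le|\eta_ie^z-\eta_je^{-z}|+|\eta_i-\eta_j|$, and for $z\le0$ we exchange $i$ and $j$. With \eqref{logs} this bounds the first sum in \eqref{interp}. The second sum is then bounded because $|v_{i+1}-v_i|\le C$. For \eqref{local}, take $\eta=(1-2\dist(\cdot,J)/R)_+$ and use \eqref{DE}.
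\end{proof}

\begin{lem}[Regularity of the gaps]\label{l:reg}
If $1\le k=|j-i|\le k_i$, then
\[
 |v_j-v_i|\le C\sqrt{\log2k},\qquad\min\{1,|v_j-v_i|\}\le C\,\frac{R_{ij}+\log2k}{\delta_i+\log2m_i} .
\]
Moreover, $\sum_{j\ne i}d_i^2R_{ij}^{-2}e^{-cR_{ij}}\le C$ for every $i$ and any fixed $c>0$.
\end{lem}

\begin{proof}
For $m_i<4$ the first bound follows from \eqref{geom}. Otherwise the window $W$ in \eqref{resist} satisfies $R_{ij}=|W|\le C\delta_i$ and $\dist(W,\partial S)\ge c\delta_i$, and we apply \eqref{local}.

For the second bound, let $e=e^{(i)}$ and $\xi:=(e-e_j)_+$. Then $\cD(\xi)\le\xi\cdot\sA e=\capa(i)(1-e_j)$ and $\xi_i-\xi_j=1-e_j$. So \eqref{maxp} and \eqref{resist} give
\[
 1-p_j/p_i\le1-e_j\le C(R_{ij}+\log2k)\capa(i).
\]
For large $\delta_i$, a piecewise affine cutoff at scale $\delta_i$ in \eqref{DE} shows that $\capa(i)\le C/\delta_i$. Together with \eqref{cap} this gives $\capa(i)\le C/(\delta_i+\log2m_i)$. The same estimates hold with $i$ and $j$ exchanged, and $m_j\asymp m_i$, $\delta_j\asymp\delta_i$. We conclude by \eqref{logs}.

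Finally, $(\sA p)_i\ge0$ gives $\sum_j\gamma_{ij}p_j/p_i\le C$. By \eqref{gam} this bounds the terms of the last sum with $R_{ij}\le L$, and it shows that there are at most $Cd_i^{-2}$ of them. By Lemma \ref{l:win}, for $R\ge L$ at most $CR^{1/\theta}d_i^{-2}$ indices satisfy $R_{ij}\le R$. This bounds the other terms.
\end{proof}

Consequently, for any fixed $\e>0$ and $1\le k=|j-i|\le k_i$,
\begin{equation}\label{eps}
 e^{|v_j-v_i|}\le Ck^\e,\qquad|v_j-v_i|\le Ck^\e\,\frac{1+kd_i}{\delta_i},\qquad\frac{d_i}{\delta_i}\ge c\,m_i^{-1-\e}.
\end{equation}
We set
\[
 \Gamma_i:=\sum_{0<|k|\le k_i}|k|^{-5/2}(v_{i+k}-v_i)^2\le C,\qquad\cM(\eta):=\cE(\eta)+\int_S\frac{\eta^2}\delta,
\]
and claim that
\begin{equation}\label{Gamma}
 \sum_i\eta_i^2\Gamma_i\le C\cM(\eta).
\end{equation}
Let $j=i+k$. If $R_{ij}\le L$, then $|k|^{-5/2}\log(2|k|)\le C\gamma_{ij}$ by \eqref{gam} and \eqref{eps}. For these terms we use $\eta_i^2\le2\min\{\eta_i,\eta_j\}^2+2(\eta_i-\eta_j)^2$ and Lemmas \ref{l:cacc} and \ref{l:reg}. If $R_{ij}>L$, then $|k|^{1+\e}d_i\ge c$, and so $(v_j-v_i)^2\le C|k|^{1+3\e}d_i/\delta_i$. These terms contribute at most $Cd_i/\delta_i$ to $\Gamma_i$. This proves \eqref{Gamma}.

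The next lemma is proved in Appendix \ref{s:app}. Let $\chi(x):=\dist(x,\partial S)$.

\begin{lem}\label{l:comm}
There is a step function $\sigma_0\ge0$ supported in $S$, with steps of length at least $\frac12$, such that $\int_{\{R\le1+\chi\le2R\}}\sigma_0\le C$ for all $R\ge1$, and such that for all $\eta$
\[
 \Big|\int_S\eta^2v'\Big|\le C\cM(\eta)+\int_S\sigma_0\eta^2 .
\]
\end{lem}

\subsection{The residual force}\label{s:res}

Let $\tilde\rho:=1/d_i$ on $I_i$ and $\tilde\rho:=0$ outside $S$. Convolutions with $f$ are principal values. With $x_i(t):=a_i+td_i$, define for $0<t<1$
\[
 T_i(t):=d_i\big[(f*\tilde\rho)(x_i(t))-(1-t)F_i-tF_{i+1}\big].
\]
In this subsection $\|\cdot\|$ is the norm of $L^2(0,1)$, and error terms that depend on $t$ are measured in it.

\begin{lem}\label{l:T}
There are functions $c_k$, independent of the configuration, with $\|c_k\|\le C|k|^{-3}$ and
\[
 T_i=\sum_{0<|k|\le k_i}c_k\,(v_{i+k}-v_i)+O(\Gamma_i+d_i/\delta_i).
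\]
\end{lem}

\begin{proof}
Put $f(0):=0$. Let $\Pi=\Pi_t\Pi_\tau$ be bilinear interpolation at the corners of $[0,1]^2$, and let
\[
 T_{ij}(t):=d_i\int_0^1(1-\Pi)\big[f(x_i(t)-x_j(\tau))\big]\,d\tau .
\]
Summed over $j$, the interpolants reproduce $(1-t)F_i+tF_{i+1}$, except that $a_1$ and $a_n$ have weight $\frac12$. Hence $T_i=\sum_jT_{ij}+O(d_i/\delta_i)$. The standard interpolation error bound for $|j-i|\ge2$, and a direct estimate for $|j-i|=1$, give
\[
 \|T_{ij}\|\le Cd_i(d_i^2+d_j^2)R_{ij}^{-3}e^{-cR_{ij}} .
\]
If $|j-i|>k_i$, then $R_{ij}\ge c\delta_i$. By \eqref{tail} and the last part of Lemma \ref{l:reg}, these terms sum to $O(d_i/\delta_i)$.

Let $T_k^0$ be the value of $T_{i,i+k}$ for the infinite lattice with spacing $d_i$. All forces vanish for the lattice, so $\sum_{k\in\mathbb Z}T_k^0=0$. Also $T_{ii}=T_0^0$, and $\sum_{|k|>k_i}\|T_k^0\|\le Cm_i^{-2}$. Therefore
\begin{equation}\label{Tsum}
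 T_i=\sum_{0<|k|\le k_i}(T_{i,i+k}-T_k^0)+O(d_i/\delta_i).
\end{equation}

We treat $k>0$; the case $k<0$ is symmetric. Let $z_l:=v_{i+l}-v_i$. For $\lambda\in[0,1]$ and a function $g$ set
\[
 b:=e^{\lambda z_k},\qquad y:=t-1-\sum_{l=1}^{k-1}e^{\lambda z_l}-\tau b,\qquad\Theta_\lambda[g]:=\int_0^1(1-\Pi)[g(y)]\,d\tau .
\]
Then $T_{i,i+k}-T_k^0=\Theta_1[g]-\Theta_0[g]$ for $g(y)=d_if(d_iy)$. We split $g=g_0+g_1$ with $g_0(y)=1/y$ and $g_0(0):=0$. Assumption \ref{a:log} gives
\[
 |g_1^{(l)}(y)|\le C\Big(\frac{d_i}{1+d_i|y|}\Big)^{l+1}\qquad(y\ne0,\ 0\le l\le3).
\]

Let $k\ge2$. Since $1-\Pi=(1-\Pi_t)+\Pi_t(1-\Pi_\tau)$, the quantity $\Theta_\lambda[g]$ is a sum of integrals of $g''(y)$ and $b^2g''(y)$ against bounded measures on $[0,1]^2$ that depend only on $t$. Set $Z_k^2:=z_k^2+\frac1k\sum_{l=1}^kz_l^2$. By \eqref{eps},
\[
 b\le Ck^\e,\qquad|y|\ge ck^{1-\e},\qquad|\partial_\lambda y|\le Ck^{1+\e}Z_k,\qquad|\partial_\lambda^2y|\le Ck^{1+\e}Z_k^2 .
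\]
For small $\e$ it follows that
\[
 \|\partial_\lambda^2\Theta_\lambda[g_0]\|\le Ck^{-5/2}Z_k^2,\qquad
 \|\partial_\lambda\Theta_\lambda[g_1]\|\le Ck^{-7/4}\frac{d_i}{1+kd_i}Z_k\le Ck^{-3/2}\frac{d_i}{\delta_i} .
\]
At $\lambda=0$ we have $\partial_\lambda\Theta_\lambda[g_0]=\alpha_kz_k+\beta_k\sum_{l=1}^{k-1}z_l$, with universal functions satisfying $\|\alpha_k\|\le Ck^{-3}$ and $\|\beta_k\|\le Ck^{-4}$.

These three statements also hold for $k=1$. In that case $b\asymp1$, $|g_1'|\le Cd_i^2$, and $\int_0^1g_0(y)\,d\tau=-b^{-1}\log(1+b/(1-t))$ is a smooth function of $b$ with values in $L^2(0,1)$.

We insert Taylor's formula in \eqref{Tsum} and use $\sum_kk^{-5/2}Z_k^2\le C\Gamma_i$. This gives the lemma with $c_l:=\alpha_l+\sum_{k>l}\beta_k$. The terms with $k>k_i$ that this choice adds are $O(m_i^{-2}\sqrt{\log2m_i})=O(d_i/\delta_i)$.
\end{proof}

\begin{prop}[Form bound]\label{p:form}
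Let $g$ be a function with $F_i\le g\le F_{i+1}$ a.e.\ on each $I_i$. Then for all $\eta$
\[
 \Big|\int_S(f*\tilde\rho-g)\,\eta^2\Big|\le C\cE(\eta)+C\int_S\Big(\frac1\delta+\sigma_0\Big)\eta^2 .
\]
\end{prop}

\begin{proof}
The integral equals $\sum_i\int_0^1(T_i(t)+O(d_iq_i))\,\eta^2(x_i(t))\,dt$, and Lemma \ref{l:cacc} bounds the terms with $q_i$. By Lemma \ref{l:T} and \eqref{sob2},
\[
 \|T_i\|\le C(\Gamma_i^{1/2}+d_i/\delta_i)\le C',\qquad\|\eta^2\circ x_i-\eta_i^2\|\le C\big(\eta_i[\eta]_{I_i}+[\eta]_{I_i}^2\big).
\]
So by \eqref{Gamma} we may replace $\eta^2(x_i(t))$ by $\eta_i^2$, and then $T_i$ by its linear part, at the cost $C\cM(\eta)$. With $\bar c_k:=\int_0^1c_k$, it remains to bound
\[
 \sum_i\eta_i^2\sum_{0<|k|\le k_i}\bar c_k(v_{i+k}-v_i).
\]

Let $s_{i,k}:=\sum_{l=0}^{k-1}(v_{i+l}-v_i)$ for $k>0$, and $s_{i,k}:=-\sum_{l=k}^{-1}(v_{i+l}-v_i)$ for $k<0$. Then
\[
 v_{i+k}-v_i=k(v_{i+1}-v_i)+s_{i+1,k}-s_{i,k}.
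\]
Set $\bar c:=\sum_{k\ne0}k\bar c_k$ and $J_i:=\sum_{0<|k|\le k_i}\bar c_ks_{i,k}$, with $J_n:=0$. Then $J_1=0$ and $|J_i|\le C\Gamma_i^{1/2}$, and
\[
 \sum_{0<|k|\le k_i}\bar c_k(v_{i+k}-v_i)=\bar c\,(v_{i+1}-v_i)+J_{i+1}-J_i+O(\Gamma_i+d_i/\delta_i).
\]
Here the tail of the series for $\bar c$ contributes $O(|v_{i+1}-v_i|/m_i)$. The difference between $k_i$ and $k_{i+1}$ contributes $O(m_i^{-2}\sqrt{\log2m_i})$.

Summation by parts and \eqref{Gamma} give
\[
 \Big|\sum_i\eta_i^2(J_{i+1}-J_i)\Big|\le C\sum_{i\ge2}|\eta_i^2-\eta_{i-1}^2|\,\Gamma_i^{1/2}\le C'\cM(\eta).
\]
Finally $\sum_i\eta_i^2(v_{i+1}-v_i)=\int_S\eta^2v'$, and Lemma \ref{l:comm} applies.
\end{proof}

\subsection{Comparison with the continuum minimizer}\label{s:comp}

Let $\ba$ be as in Theorem \ref{t:B}. We may assume that $n$ is large. By reflection it suffices to bound $N-M$ from above.

\paragraph{Step 1: removal of the large gaps.}
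By concavity, the gaps with $P_k\ge1$ form a window $[b_-,b_+]$. Every other gap has $f(d_k)<1$, and hence $d_k\ge c$. So at most $C\ell=o(n)$ particles lie outside this window. Lemma \ref{l:win} gives $P_k\le\sum_{u\ge1}uf(cu^\theta d_k)$, so the gaps inside it are bounded by a constant $D$ that depends only on $K$.

From now on $S:=[b_-,b_+]$, and $\delta$, $\chi$, $\sigma_0$ and $\tilde\rho$ refer to the balanced configuration of the particles in $S$. Its first and last gaps are $d_-$ and $d_+$. By Lemma \ref{l:win}, all its gaps are at least $c|S|/n^2$. Define
\[
 \fa:=\min\{1,n/\ell^2\},\qquad S^+:=\{x:\dist(x,S)\le A_1\log(2/\fa)\},\qquad\sigma:=\sigma_0+\frac{\mathbf 1_{S^+}}{1+\chi},
\]
where $A_1\ge2L$ is a large constant. Since $1/\fa\le1+\ell$, Lemma \ref{l:comm} gives
\begin{equation}\label{sigma}
 \int\sigma\le C\log(2+\ell),\qquad\int\chi\sigma\le C(1+\ell),\qquad\sigma\le C\,K*\sigma .
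\end{equation}

\paragraph{Step 2: the residual force on the whole line.}
Let $\cR:=f*\tilde\rho-V'$. Let $\zeta\ge0$ be continuous with compact support in $(b_-,y_2)$, and suppose that $\eta:=\sqrt{1+\zeta}$ has $\cE(\eta)<\infty$. We claim that
\begin{equation}\label{step2}
 \int\cR\zeta\le C\cE(\eta)+C\log n+C\int\sigma\zeta-c\,\fa\int_{\R\setminus S^+}\zeta .
\end{equation}

The function $g:=V'-\sum_{a_j\notin S}f(\cdot-a_j)$ is admissible in Proposition \ref{p:form}, and $|g-V'|\le Ce^{-c\chi}\le C'\sigma$ on $S$. We apply the proposition to $\eta$ and to the constant $1$. Since $\int_S(\delta^{-1}+\sigma_0)\le C\log n$, we obtain
\begin{equation}\label{inside}
 \int_S\cR\zeta\le C\Big(\cE(\eta)+\log n+\int\sigma\zeta+H_-+H_+\Big),\qquad H_\pm:=\int\frac{\zeta(x)\,dx}{|x-b_\pm|+d_\pm}.
\end{equation}
The integral $H_\pm$ is taken over those $x\in[b_-,b']$ with $|x-b_\pm|\le L$, where $b':=b_++4\Lambda d_+$.

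We need a Hardy inequality for $H_\pm$. Let $\xi:=\eta-1$, so that $\xi^2\le\zeta\le2\xi^2+2$. For $A\ge1$ and $r:=|x-b_+|+d_+$,
\[
 \frac{\xi(x)^2}r\le\frac2{Ar^2}\int_{b_++Ar}^{b_++2Ar}\big[(\xi(x)-\xi(y))^2+\xi(y)^2\big]\,dy .
\]
We integrate in $x$, and argue in the same way at $b_-$, to the left of which $\xi=0$. This gives
\begin{equation}\label{hardy}
 H_+\le C_A\,\cE(\eta)+C\log n+\frac C{Ad_+}\int_{b_++Ad_+}^\infty\zeta,\qquad H_-\le C\cE(\eta)+C\log n .
\end{equation}

Next we bound $\cR(x)$ for $b_+<x<y_2$. Suppose first that $b_+=a_n$. Then $V'(x)\ge F_n$. We move the mass of each gap but the last to its right endpoint and compare with $F_n$ term by term. This yields
\[
 \cR(x)\le\int_0^1f(x-b_++\tau d_+)\,d\tau+f(x-b_++d_+)-f(d_+).
\]
As $f(4\Lambda d_+)\le f(d_+)/4$, we get $\cR\le-c/d_+$ for $x\ge b'$. For large $A$, half of this negative contribution absorbs the last term in the bound on $H_+$. The other half gives the last term of \eqref{step2}.

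Suppose now that $b_+=a_l$ with $l<n$. Then $d_+\asymp d_l\ge c$, so $H_+\le C\int\sigma\zeta$. Also $\ell\ge c$, and \eqref{Plower} gives $\max P\ge c(n/\ell)^2$. Since $P_l<1$, concavity yields
\[
 V'(x)\ge F_l=P_{l-1}-P_l\ge(\max P-1)/n\ge c\,\fa .
\]
By Lemma \ref{l:win}, $(f*\tilde\rho)(x)\le Ce^{-c(x-b_+)}\log(2+1/(x-b_+))$. Hence $\cR\le C\sigma$ on $S^+\cap[b',\infty)$, and $\cR\le-c\fa$ to the right of $S^+$ if $A_1$ is large.

In both cases $\cR\le Cd_+^{-1}\log(2+d_+/(x-b_+))$ on $(b_+,b')$. By \eqref{sob2} this interval contributes at most $C(\cE(\eta)+H_++1)$, which can be included in \eqref{inside}. This proves \eqref{step2}.

\paragraph{Step 3: a barrier.}
Let $\e>0$ be small and $A_2$ large. Let $w$ solve
\[
 w''=-A_2\sigma+\e\,\fa\,\mathbf 1_Z,\qquad\min w=0,
\]
with $w'=0$ at the midpoint of $S$. Here $Z$ consists of two intervals adjacent to $S^+$, one on each side. Their lengths are chosen such that $w'=0$ outside $S^+\cup Z$, so that $|Z|=A_2(\e\fa)^{-1}\int\sigma$. By \eqref{sigma},
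\begin{equation}\label{wbound}
 0\le w\le A_2\int\big(\chi+A_1\log(2/\fa)+|Z|\big)\sigma\le C\big(1+\ell+\fa^{-1}\log^2(2+\ell)\big)\le C'(1+\ell).
\end{equation}
The last inequality uses $\ell\le C_0n/(\log n)^2$.

We have $\fa\,K*\mathbf 1_Z\le C\sigma$ on $S^+$. On $S$ this follows from the decay of $K$, and on $S^+\setminus S$ from $\fa\log(2/\fa)\le C$. Outside $S^+$ we use $K*\mathbf 1_Z\le\|K\|_1$. With \eqref{sigma} and \eqref{step2}, we can therefore fix $\e$ and $A_2$ such that
\begin{equation}\label{step3}
 \int(\cR+K*w'')\,\zeta\le C\cE(\eta)+C\log n
\end{equation}
for all $\zeta$ as in Step 2.

\paragraph{Step 4: the exponential test function.}
Let $\tilde M(x):=\int_{-\infty}^x\tilde\rho$ and
\[
 u:=\tilde M-M-w-1 .
\]
This function is bounded and continuous, and $\cE(u)<\infty$ by \eqref{parts}. Since $\int\tilde\rho\le n-1\le\omu(\R)$, the set $\{u\ge0\}$ is a compact subset of $(b_-,y_2)$, possibly empty.

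For smooth $\zeta\ge0$ with compact support in $(b_-,y_2)$, \eqref{parts} and \eqref{EL} give
\[
 \cE(M,\zeta)=\int\zeta'U+\int\zeta V'\ge\int\zeta V' .
\]
Hence $\cE(u,\zeta)\le\int(\cR+K*w'')\zeta$. By mollification this also holds for
\[
 \zeta:=e^{\lambda u_+}-1,\qquad\text{for which}\quad\eta=e^{\lambda u_+/2},
\]
where $\lambda>0$. The inequality $(s-t)(e^{\lambda s}-e^{\lambda t})\ge\frac4\lambda(e^{\lambda s/2}-e^{\lambda t/2})^2$ and \eqref{step3} yield
\[
 \frac4\lambda\,\cE(\eta)\le\cE(u,\zeta)\le C\cE(\eta)+C\log n,
\]
with $C$ independent of $\lambda$. We fix $\lambda$ small and obtain $\cE(\eta)\le C\log n$.

Since $\eta=1$ to the left of $b_-$, \eqref{sob1} with $J=[b_--|S|,b_+]$ gives $\av\eta_{I_i}\le C(\ell+\log n)$ for every gap $I_i\subset S$. So each of these gaps contains a point at which $u\le C+C\log(\ell+\log n)$. The function $M$ is nondecreasing, and $\tilde M$ increases by $1$ on each gap. Together with \eqref{wbound} this gives $\tilde M-M\le C(\ell+\log\log n)$ on $\R$. Finally $N\le\tilde M+1+C\ell$ by Step 1. This proves Theorem \ref{t:B}. \qed

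\begin{proof}[Proof of Corollary \ref{c:gaps}]
We have $k=o(n)$, and $\Delta+1=o(k)$ by Theorem \ref{t:B}. In the block of Step 1, the gap $I_i$ has at least $\e n/2$ particles on either side, and $\delta_i\asymp\ell$. For $|j-i|\le2k$, Lemmas \ref{l:reg} and \ref{l:win} give
\[
 \min\{1,|v_j-v_i|\}\le C\Big(\frac kn\Big)^\theta+\frac{C\log k}{\ell+\log n}=o(1).
\]
The interval $[M^{-1}(i),M^{-1}(i+k)]$ differs from $[a_i,a_{i+k}]$ by $o(k)$ of these gaps.
\end{proof}

\section{Proof of Theorem \ref{t:C}}\label{s:C}

\subsection{The rate of crystallization}

Let $n=2m$ and $V=\beta|x|$. By convexity there is a symmetric minimizer. It has $F_i=\beta\operatorname{sign}a_i$, so $q_i=0$ for $i\ne m$. Since $\beta\le P_k\le n^2f(d_k)$, we have $\ell\le1$ for large $\beta$. By \eqref{resist} and $\kappa_1\ge1$,
\[
 p_m^2\le2(p_m-p_1)^2+2p_1^2\le C(\log n)\,\cD(p)=C(\log n)\,q_mp_m .
\]
Therefore
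\[
 \frac c{\log n}\le\frac{q_m}{p_m}=\sum_{j\ne m}\gamma_{mj}\Big(1-\frac{p_j}{p_m}\Big)+\kappa_m .
\]
The terms with $|j-m|>k_m$, together with $\kappa_m$, sum to at most $Cd_m/\delta_m\le Cn^{-\theta}$. For $k=|j-m|\le k_m$, Lemma \ref{l:reg} gives $\gamma_{mj}\le Ck^{-3/2}$ and
\[
 1-p_j/p_m\le C|v_j-v_m|\le C'(\log2k)^{3/2}/\log n .
\]
Hence, for a large constant $k_0$, the terms with $k\le k_0$ sum to at least $c/(2\log n)$. So $|v_{i+1}-v_i|\ge c'/\log n$ for some $i$ with $|i-m|\le k_0$. This proves (i).

\subsection{The term $\log\log n$}\label{s:loglog}

We construct two convex potentials that share a discrete minimizer but have continuum minimizers far apart. We start with $K=-\log|x|$ and mass $n$.

Write $\mathcal L\zeta:=-K*\zeta''$. This operator has Fourier symbol $\pi|\xi|$ and kernel $-(x-y)^{-2}$ off the diagonal. Let
\[
 \omega(x):=\frac{\mathbf 1_{\{|x|<1/2\}}}{|x|\,(\log(1/|x|))^{3/2}},\qquad\rho_0:=K*\omega+A,
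\]
with a large constant $A$. Splitting the convolution at $|y|=2|x|$ shows that $1\le\rho_0(x)\le C\sqrt{\log(2/|x|)}$ on $[-1,1]$. Let $\rho:=c_n\rho_0\mathbf 1_{[-1,1]}$ have mass $n$, so that $c_n\asymp n$. Set $V:=-K*\rho$ on $[-1,1]$ and $V:=\infty$ elsewhere. For large $A$ and $|x|<1$,
\[
 V''(x)=\mathcal L\rho(x)=c_n\Big(\pi^2\omega(x)+\int_{|y|>1}\frac{\rho_0(y)}{(x-y)^2}\,dy\Big)>cn\,\omega(x).
\]
So $V$ is strictly convex. Its continuum minimizer is $\rho$, because $K*\rho+V=0$ on $[-1,1]$. Let $\ba$ be its discrete minimizer. By the upper bound in Corollary \ref{c:fekete}, the discrepancy is $O(\log\log n)$. In particular all gaps are $O((\log\log n)/n)$.

For integers $2\le t\le\frac12\log_2n$, consider the gaps contained in $J_t:=[2^{-t-1},2^{-t}]$. There are at most $Cn2^{-t}\sqrt t$ of them, and their total length is at least $|J_t|/2$. They satisfy $q_i=\int_{I_i}V''\ge cn2^tt^{-3/2}d_i$. By the Cauchy--Schwarz inequality,
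\begin{equation}\label{shell}
 \sum_{I_i\subset J_t}q_id_i\ge c\,t^{-2}.
\end{equation}

Define $V_\pm$ by $V_+'=F_{i+1}$ and $V_-'=F_i$ on $I_i$, with $V_\pm=\infty$ outside $[a_1,a_n]$. Both are convex and satisfy $F_i\in\partial V_\pm(a_i)$, so $\ba$ is a minimizer for both. Let $M_\pm$ be the distribution functions of their continuum minimizers. By the upper bound and \eqref{EL}, both supports contain $[-\frac34,\frac34]$.

Let $\zeta(x):=-\frac12\psi(x)\log(x^2+n^{-2})\ge0$, where $\psi\ge0$ is a smooth cutoff supported in $[-\frac12,\frac12]$ and equal to $1$ on $[-\frac14,\frac14]$. The difference between $\zeta$ and $\frac12\log\frac{x^2+1}{x^2+n^{-2}}$ is bounded in $W^{2,1}(\R)$, uniformly in $n$. The operator $\mathcal L$ maps the latter function to $\pi^2$ times a difference of two Poisson kernels. Hence $\|\mathcal L\zeta\|_1\le C$. Since $\zeta\ge ct$ on $J_t$, \eqref{EL} and \eqref{shell} give
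\[
 C\|M_+-M_-\|_\infty\ge\int(M_+-M_-)\mathcal L\zeta=\int\zeta\,(V_+'-V_-')=\sum_iq_i\int_{I_i}\zeta\ge c\sum_t\frac1t\ge c'\log\log n .
\]
So $\Delta\ge c\log\log n$ for $V_+$ or for $V_-$. This completes the proof of Corollary \ref{c:fekete}.

Now let $K$ satisfy Assumption \ref{a:log}, and keep $n$ and $\ba$ fixed. As $\e\to0$, the function $K(\e x)+\log|x|$ tends to $0$ up to additive constants, uniformly on $[-2,2]$, and so does its derivative. The forces $F_i$ above are strictly increasing. So $\ba$ is balanced for $K(\e\,\cdot)$ when $\e$ is small, and the potentials built from its forces converge uniformly to $V_\pm$ on $[a_1,a_n]$. The continuum minimizers then converge weakly. Their distribution functions converge uniformly, because the limits have no atoms. After rescaling by $\e$ we obtain $\Delta\ge c\log\log n$ with arbitrarily small $\ell$.

\subsection{The term $\alpha$}

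By Section \ref{s:loglog}, it remains to obtain $\Delta\ge c\alpha$ when $\alpha$ exceeds a large constant. Let $X$ be smooth on $\R$, with $X'\asymp1$, bounded higher derivatives, and $X(s)=s^{2/3}$ on $[1,2]$. Set $h:=\alpha/(n-1)$ and $a_j:=\alpha X(1+\frac{j-1}{n-1})$ for all $j\in\mathbb Z$, so that $a_n-a_1\le\alpha$. For $s\in[1,2]$ and $x=\alpha X(s)$ define
\[
 G(s,z):=f\big(x-\alpha X(s-z/\alpha)\big)-f\big(\alpha X(s+z/\alpha)-x\big),\qquad\Phi(s):=\sum_{k\ge1}G(s,kh).
\]
The two arguments of $f$ are $zY_-$ and $zY_+$, where $Y_\pm:=\int_0^1X'(s\pm\tau z/\alpha)\,d\tau$. Thus $G=z\int_{Y_-}^{Y_+}K''(zY)\,dY$. The function $r^2K''(r)$ is smooth on $[0,\infty)$ and decays exponentially. It follows that
\[
 \alpha G(s,z)=X''(s)\,z^2K''(X'(s)z)+O(e^{-cz}/\alpha),
\]
and this expansion may be differentiated twice. Comparing the sum with an integral gives
\[
 h\alpha\,\Phi'(s)=\|K\|_1\Big(\frac{X''}{X'^3}\Big)'(s)+O(h+1/\alpha)>0,
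\]
because $X''/X'^3=-\frac34s^{-1/3}$.

Define $V$ by $V'(x):=\Phi(s)-\sum_{j\notin\{1,\dots,n\}}f(x-a_j)$ on $[a_1,a_n]$, and $V:=\infty$ elsewhere. Then $V$ is convex and $F_i=V'(a_i)$. So $(a_1,\dots,a_n)$ is a minimizer.

Let $\mu^*$ be the image of $(n-1)\,ds$ on $[1,2]$ under $\alpha X$. Its distribution function $M^*$ satisfies $|M^*-N|\le1$. On the middle third $J$ of $[a_1,a_n]$, the sum over $j\notin\{1,\dots,n\}$ differs from the corresponding integral by $O(e^{-c\alpha})$, by monotonicity. So on $J$ the trapezoidal rule gives
\[
 f*\mu^*-V'=\frac1h\int_0^\infty G\,dz-\Phi+O(e^{-c\alpha})=\frac1\alpha\Big(\frac{X''}{2X'^2}+O(h+1/\alpha)\Big)\le-\frac c\alpha .
\]
If the interval $\supp\omu$ does not contain $J$, then $\Delta\ge cn$. Otherwise, let $\zeta\ge0$ be a fixed bump function rescaled to $J$. By \eqref{EL},
\[
 c\le\Big|\int\zeta\,(f*\mu^*-V')\Big|=\Big|\int(M^*-M)\,K*\zeta''\Big|\le\frac C\alpha\,(\Delta+1).
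\]
This proves (ii). \qed

\appendix

\section{Proof of Lemma \ref{l:comm}}\label{s:app}

We first show that
\begin{equation}\label{bmo}
 \big\langle(v-\av v_J)^2\big\rangle_J\le C\qquad\text{for all intervals }J\subset S\text{ with }|J|\le2 .
\end{equation}
If $\dist(J,\partial S)\ge c|J|$, this follows from \eqref{local}. Otherwise, cover $J$ by Whitney intervals of $S$ of length at most $C|J|$. Their lengths decrease geometrically towards $\partial S$. By \eqref{local}, the variance of $v$ on each of them is bounded, and so is the difference of the means on neighbouring ones. Summation gives \eqref{bmo}.

Divide $S$ into $\lceil|S|\rceil$ equal intervals. These form generation $0$, and generation $t+1$ is obtained by bisecting generation $t$. For an interval $B$, let $B^+$ be its right neighbour in the same generation, and let $B^*:=B\cup B^+$. For the last interval of a generation we set $B^*:=B$. Define
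\[
 \Sigma_t:=\sum_B\av\eta_B^2\big(\av v_{B^+}-\av v_B\big),
\]
where the sum runs over generation $t$ without its last interval. Since $v$ is Lipschitz, $\Sigma_t\to\int_S\eta^2v'$.

On each $B$ of generation $0$ set $\sigma_0:=|\av v_{B^+}-\av v_B|/|B|$, with $\sigma_0:=0$ on the last one. Then $|\Sigma_0|\le\int\sigma_0\eta^2$. For bounded $R$, the required bound on $\sigma_0$ follows from \eqref{bmo}. For large $R$, the set $\{R\le1+\chi\le2R\}$ meets $O(R)$ intervals $B$. By \eqref{local}, the squares of the corresponding differences of means sum to $O(1/R)$. The Cauchy--Schwarz inequality gives the bound.

It remains to show that $\sum_t|\Sigma_{t+1}-\Sigma_t|\le C\cM(\eta)$. Let $o_B(u)$ and $O_B(u)$ be the $L^1$ and $L^2$ means of $|u(x)-u(y)|$ over $B^*\times B^*$. In $\Sigma_{t+1}$, replace the mean of $\eta$ over each interval by the mean over its parent $B$. If $B'$ denotes the left half of $B$, the two terms belonging to $B$ then add up to
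\[
 \av\eta_B^2\big(\av v_{B^+}-\av v_B+e_{B^+}-e_B\big),\qquad e_B:=\av v_{B'}-\av v_B,
\]
unless $B$ is the last interval. Summing the terms with $e_B$ by parts, we obtain
\begin{equation}\label{sew}
 |\Sigma_{t+1}-\Sigma_t|\le C\sum_B\av\eta_{B^*}\,O_B(\eta)\,o_B(v)+C\sum_{B\text{ first or last}}\av{\eta^2}_B\,o_B(v).
\end{equation}

Let $\Omega_B$ be the $L^2$ mean of $\min\{\eta(x),\eta(y)\}\,|v(x)-v(y)|$ over $B^*\times B^*$. By \eqref{bmo},
\[
 \av\eta_{B^*}\,o_B(v)\le\Omega_B+2O_B(\eta)O_B(v)\le\Omega_B+C\,O_B(\eta).
\]
The sum of $|B^*|^{-2}\mathbf 1_{B^*\times B^*}(x,y)$ over all generations is at most $C(x-y)^{-2}\mathbf 1_{\{|x-y|\le2\}}$. Hence $\sum_BO_B(\eta)^2\le C\cE(\eta)$, and Lemma \ref{l:cacc} gives $\sum_B\Omega_B^2\le C\cM(\eta)$. This bounds the sum over $t$ of the first term in \eqref{sew}.

If $B$ is the first interval of its generation, then $o_B(v)\le C\min\{1,|B|/d_1\}$. The first intervals with $|B|\ge d_1$ contribute at most
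\[
 C\int_S\frac{\eta^2(x)}{x-a_1+d_1}\,dx\le C'\int_S\frac{\eta^2}\delta .
\]
For the others, $\av{\eta^2}_B\le(d_1/|B|)^{1/2}\av{\eta^4}_{I_1}^{1/2}$. By \eqref{sob2} they contribute at most $C(\eta_1^2+[\eta]_{I_1}^2)\le C'\cM(\eta)$. The last intervals are treated in the same way. \qed

\begin{thebibliography}{99}
\bibitem{AB} V.~V. Andrievskii and H.-P. Blatt. \emph{Discrepancy of Signed Measures and Polynomial Approximation}. Springer, 2002.
\bibitem{Da} S.~B. Damelin. The asymptotic distribution of general interpolation arrays for exponential weights. \emph{Electron. Trans. Numer. Anal.} 13 (2002), 12--21.
\bibitem{Fe} A.~Ferudun. Equilibria of inverse-square repulsion on the line are arithmetic progressions. arXiv:2610.06944.
\bibitem{GPPS} M.~G.~D. Geers, R.~H.~J. Peerlings, M.~A. Peletier and L.~Scardia. Asymptotic behaviour of a pile-up of infinite walls of edge dislocations. \emph{Arch. Ration. Mech. Anal.} 209 (2013).
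\bibitem{GK} A.~Georgakopoulos and M.~N. Kolountzakis. On particles in equilibrium on the real line. arXiv:1604.01649.
\bibitem{HSST} D.~Hardin, E.~B. Saff, R.~Shu and E.~Tadmor. Dynamics of particles on a curve with pairwise hyper-singular repulsion. arXiv:2010.05431.
\bibitem{KvM} M.~Kimura and P.~van Meurs. Quantitative estimate of the continuum approximations of interacting particle systems in one dimension. arXiv:2002.11876.
\bibitem{Le} T.~Lebl\'e. A uniqueness result for minimizers of the 1D log-gas renormalized energy. \emph{J. Funct. Anal.} 268 (2015).
\bibitem{MV} V.~G. Maz'ya and I.~E. Verbitsky. The form boundedness criterion for the relativistic Schr\"odinger operator. \emph{Ann. Inst. Fourier} 54 (2004).
\bibitem{vMT} P.~van Meurs and K.~Tanaka. Convergence rates for energies of interacting particles whose distribution spreads out as their number increases. arXiv:2204.02672.
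\bibitem{Mo} J.~Moser. On Harnack's theorem for elliptic differential equations. \emph{Comm. Pure Appl. Math.} 14 (1961).
\bibitem{ST} E.~B. Saff and V.~Totik. \emph{Logarithmic Potentials with External Fields}. Springer, 1997.
\bibitem{SS} E.~Sandier and S.~Serfaty. 1D log gases and the renormalized energy: crystallization at vanishing temperature. arXiv:1303.2968.
\bibitem{TS} K.~Tanaka and M.~Sugihara. Design of accurate formulas for approximating functions in weighted Hardy spaces by discrete energy minimization. \emph{IMA J. Numer. Anal.} 39 (2019).
\end{thebibliography}

\end{document}
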